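\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd,bm,a4wide}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{problem}[equation]{Problem}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}\newcommand{\HH}{\mathbb H}
\newcommand{\muhat}{{\bm\mu}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Dol}{\mathrm{Dol}}\newcommand{\Uni}{\mathrm{Uni}}
\newcommand{\nil}{\mathrm{nil}}\newcommand{\free}{\mathrm{free}}
\newcommand{\cH}{\mathcal H}\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\fl}{\mathfrak l}\newcommand{\ft}{\mathfrak t}\newcommand{\sP}{\mathsf P}
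\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\inv}{inv}\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Twisted Higgs bundles and unipotent character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the moduli space of twisted parabolic Higgs bundles on a curve, in any rank and genus, is homotopy equivalent to a character variety with unipotent monodromy at additional punctures, and that its perverse filtration is the weight filtration of that variety. This solves a problem of Hausel--Mereb--Wong which goes back to Hausel--Rodriguez-Villegas. The character variety is singular in general. By counting points we show that in large genus no smooth wild character variety, twisted or not, can replace it, unless one of the flags is full.
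\end{abstract}

\section{Introduction}

\subsection{A problem}

Fix a smooth projective complex curve $C$ of genus $g\geq0$, distinct points $p_1,\dots,p_k\in C$ with $k\geq1$, and a $k$-tuple $\muhat=(\mu^1,\dots,\mu^k)$ of partitions of $n$. Let $\cL$ be a line bundle of degree $2g-2+r$, where $r\geq1$. We write $M_\Dol^\muhat(\cL)$ for the moduli space of stable parabolic Higgs bundles $(E,\phi)$ of rank $n$ and degree $e$, with a flag of type $\mu^i$ at $p_i$ and generic weights, whose Higgs field
$$\phi:E\to E\otimes\cL(p_1+\dots+p_k)$$
strictly lowers the flags. The trivial partition $(n)$ imposes no structure, so ordinary twisted Higgs bundles are included. The space $M_\Dol^{\muhat,r}$ of \cite{cddp,hmw} is the case $\cL=K_C(rp)$.

The variety $M_\Dol^\muhat(\cL)$ is smooth and its Hitchin map is proper. Its rational cohomology therefore has a perverse filtration $P$, which we index so that it begins with $P_0$. Put
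$$PH(M_\Dol^\muhat(\cL);q,t):=\sum_{i,j}\dim\Gr^P_iH^j(M_\Dol^\muhat(\cL))\,q^it^j.$$

For $\cL=K_C$, non-abelian Hodge theory provides a character variety with the same cohomology. The $P=W$ conjecture of \cite{dchm}, proved in \cite{ms,hmms}, identifies $P$ with its weight filtration. For $r\geq1$ the moduli space is not symplectic, and the usual correspondence provides no such variety. Nevertheless the formulas for $PH$ conjectured in \cite{moz,cddp} look just like those conjectured for character varieties. Following a speculation in \cite[Remark 2.5.3]{hv}, Hausel, Mereb and Wong posed the following.

\begin{problem}[{\cite[Problem 1.1.4]{hmw}}]\label{problem}
Find a character variety with mixed Hodge polynomial $PH(M_\Dol^{\muhat,r};q,t)$.
\end{problem}

When some $\mu^i$ is $(1^n)$ they proposed a smooth wild character variety, and computed its mixed Hodge polynomial at $t=-1$. They expected the remaining cases, including the original one $\muhat=((n))$, to be covered by more complicated and possibly twisted wild character varieties.

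\subsection{Main results}

Let $G:=\GL_n(\C)$ and let $\Uni\subset G$ be the variety of unipotent matrices. Choose complex numbers $\xi^i_j$ with $\sum\mu^i_j\xi^i_j=-e$ such that the numbers $\exp(-2\pi\sqrt{-1}\,\xi^i_j)$ are the eigenvalues of a generic tuple $(\cC_1,\dots,\cC_k)$ of semisimple conjugacy classes of type $\muhat$. Here \emph{generic} means that the product of all the eigenvalues is $1$, while no product of $n'$ eigenvalues from each class is $1$ for $0<n'<n$. Such $\xi$ exist (Section~\ref{s:def}). Define
$$X^{\muhat,r}:=\Big\{A_i,B_i\in G,\ X_i\in\cC_i,\ U_a\in\Uni\ \Big|\ \prod_{i=1}^g(A_i,B_i)\prod_{i=1}^kX_i\prod_{a=1}^rU_a=I_n\Big\}/\!/G.$$
This is one of the varieties studied by Letellier \cite[Theorem 1.1, Corollary 1.4]{let}. If non-empty, it is irreducible and rationally smooth, of dimension
$$d:=(2g-2+k)n^2-\sum_{i,j}(\mu^i_j)^2+rn(n-1)+2.$$
It is a closed subvariety of the character variety $X^{\muhat,r}_\free$ in which the $U_a\in G$ are unconstrained.

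Our first result solves Problem~\ref{problem} in all cases.

\begin{theorem}\label{main1}
There is a diffeomorphism from $M_\Dol^\muhat(\cL)$ onto an open neighbourhood of $X^{\muhat,r}$ in $X^{\muhat,r}_\free$, and the inclusion of $X^{\muhat,r}$ in this neighbourhood is a homotopy equivalence. Under the resulting isomorphism of cohomology rings,
$$P_iH^*(M_\Dol^\muhat(\cL))=W_{2i}H^*(X^{\muhat,r})=W_{2i+1}H^*(X^{\muhat,r})$$
for all $i$. In particular $PH(M_\Dol^\muhat(\cL);q,t)$ is the mixed Hodge polynomial $WH(X^{\muhat,r};q,t)$.
\end{theorem}

Thus each unit of twisting amounts to one unipotent puncture. Let $\HH_{\muhat,r}(z,w)$ be the function of \cite{cddp}, in the form given in \cite[Lemma 5.2.1]{hmw}:
$$\HH_{\muhat,r}(z,w)=(z^2-1)(1-w^2)\big\langle\mathrm{Log}\,\Omega_{k+r}(z,w),\,h_\muhat\otimes s_{(1^n)}^{\otimes r}\big\rangle,$$
where $\Omega_{k+r}$ is the genus $g$ Cauchy function of \cite{hlv}.

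\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] The filtration $P$ is multiplicative. For fixed $g,\muhat,r$, the filtered ring $H^*(M_\Dol^\muhat(\cL))$ does not depend on $C$, on $\cL$ or on the generic weights. With $\Q_\ell$-coefficients it does not depend on the degree $e$ either.
\item[(b)] We have $PH(M_\Dol^\muhat(\cL);q,-1)=q^{d/2}\,\HH_{\muhat,r}(q^{-1/2},q^{1/2})$. The two-variable formula conjectured in \cite{cddp} is equivalent to the formula for $X^{\muhat,r}$ in \cite[Conjecture 1.5]{let}.
\end{enumerate}
\end{corollary}

One may ask whether the singularities of $X^{\muhat,r}$ can be avoided. Our second result shows that in large genus they cannot, except in the cases found in \cite{hmw}. So the expectation recalled above fails.

\begin{theorem}\label{main2}
Fix $n\geq2$, $\muhat$ and $r\geq1$. There is a $g_0$ such that for $g\geq g_0$ the following are equivalent.
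\begin{enumerate}
\item[(i)] For some $N$, there is a smooth generic wild $\GL_N$-character variety $\cM$ on a curve of genus $g$, with arbitrary and possibly twisted irregular types, such that
$$WH(\cM;q,-1)=PH(M_\Dol^{\muhat,r};q,-1).$$
\item[(ii)] One of the partitions $\mu^i$ is $(1^n)$.
\end{enumerate}
If every $\mu^i$ is $(n)$, one can take $g_0=4$.
\end{theorem}

The choice of $X^{\muhat,r}$ was suggested by the above form of $\HH_{\muhat,r}$, which is due to Rodriguez-Villegas. The proof of Theorem~\ref{main1} uses the $P=W$ theorem for full flags \cite{hmms} as an input. The descent from full flags by Springer theory follows ideas in \cite{let,mel,bal,hmms}, and \cite[\S8.4]{hmms} already compares free and nilpotent residues for full flags. Moduli of logarithmic $\lambda$-connections were used to compare cohomology groups in \cite{kom,dcf}.

The closest result is that of Su \cite{su}, who proves $P=W$ for generic character varieties of reductive groups with prescribed closures of conjugacy classes. These include $X^{\muhat,r}$, but its Dolbeault partner there is the symplectic locus of nilpotent residues, not the twisted moduli space. What we add is the passage to $M_\Dol^\muhat(\cL)$, the diffeomorphism, and Theorem~\ref{main2}. We do not prove the two-variable formulas conjectured in \cite{cddp,hmw}.

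The paper is organized as follows. Section~\ref{s:gen} contains three general lemmas. In Section~\ref{s:lambda} we trivialize a family of $\lambda$-connections in a way that preserves the residues. In Section~\ref{s:count} we count points on wild character varieties. The theorems are proved in Section~\ref{s:main}, and Section~\ref{s:ex} gives examples with $n=2$.

\section{Generalities}\label{s:gen}

\subsection{Weights and point counts}

For a complex variety $Z$ put
$$WH(Z;q,t):=\sum\dim\Gr^W_iH^j(Z)\,q^{i/2}t^j,\qquad E(Z;q):=\sum(-1)^j\dim\Gr_i^WH^j_c(Z)\,q^{i/2}.$$
If $Z$ is rationally smooth of pure dimension $\delta$, then $E(Z;q)=q^\delta WH(Z;1/q,-1)$. We need a variant of Katz's theorem that does not assume polynomial count.

\begin{lemma}\label{katz}
Let $Z_1,\dots,Z_m$ be complex varieties, spread out over a finitely generated ring $R\subset\C$. Let $a_0,\dots,a_m\in\Q[q]$ and $b\in\R$. Suppose that at every closed point of $\mathrm{Spec}\,R$, with residue field $\F_q$,
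$$a_0(q^s)+\sum_ia_i(q^s)\,|Z_i(\F_{q^s})|=O(q^{bs})\qquad(s\to\infty).$$
Then $a_0+\sum a_iE(Z_i)$ has degree at most $b$ in $q$. In particular, $\Q[q]$-linear relations between point counts pass to $E$-polynomials.
\end{lemma}

\begin{proof}
As in \cite[Appendix]{hv}, write the class of each $Z_i$ as an integral combination of smooth projective varieties, and spread these out. At a suitable closed point, Deligne's theorem writes the left side as $\sum n_\alpha\alpha^s$, over distinct $\alpha$ with $|\alpha|=q^{w(\alpha)/2}$. The corresponding combination of $E$-polynomials is $\sum n_\alpha q^{w(\alpha)/2}$. The estimate forces $n_\alpha=0$ for $w(\alpha)>2b$.
\end{proof}

\subsection{Perverse filtrations}

Let $h:Z\to A$ be projective, with $Z$ smooth of pure dimension. The \emph{centred} perverse filtration $\sP_iH^*(Z)$ is the image of the hypercohomology of ${}^p\tau_{\leq i}Rh_*\Q[\dim Z]$. It does not change when $h$ is composed with a finite map. For the Hitchin map of $M_\Dol^\muhat(\cL)$ we set $P_i:=\sP_{i-d/2}$. The equality $P_i=W_{2i}$ will show that this filtration begins with $P_0$.

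The next lemma is of the kind considered in \cite{dcm}.

\begin{lemma}\label{restrict}
Let $A\to S$ be a morphism to a smooth variety such that $Z\to S$ is smooth. Let $S'\subset S$ be open in the classical topology and let $s\in S'$. If the restriction $H^*(Z|_{S'})\to H^*(Z_s)$ is bijective, then it identifies the centred perverse filtrations.
\end{lemma}

\begin{proof}
By the decomposition theorem \cite{bbd}, $Rh_*\Q[\dim Z]\cong\bigoplus K_i[-i]$ with $K_i$ perverse. Let $u$ be one of a system of local coordinates at $s$. Since $u\circ h$ is smooth and $h$ is proper, the vanishing cycles of $Rh_*\Q$ along $u$ are zero, and hence so are those of each $K_i$. Thus $K_i|_{u=0}[-1]$ is the nearby cycle complex, which is perverse. By induction, $K_i|_{A_s}[-\dim S]$ is perverse. So the decomposition splits both filtrations. Restriction is a direct sum of maps between corresponding summands, and each of these is bijective.
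\end{proof}

\subsection{Contracting actions}\label{s:contract}

A smooth quasi-projective variety $Z$ with a $\C^\times$-action is \emph{semiprojective} if its fixed locus is proper and $\lim_{s\to0}sz$ exists for all $z$. The \emph{core} consists of the points that also have a limit as $s\to\infty$. It is projective, and the quotient of its complement by $\C^\times$ is the boundary of a compactification of $Z$ (see \cite[\S11]{sim97} and \cite[\S1]{hv15}). Hence there is a proper continuous function $\eta:Z\to[0,\infty)$ with $\eta(sz)=s\eta(z)$ for $s>0$, which vanishes exactly on the core and is smooth elsewhere.

Let $Z'\subset Z$ be a closed $\C^\times$-stable subvariety. The sets $Z'\cap\{\eta\leq\varepsilon\}$ are deformation retracts of $Z'$, and they form a basis of neighbourhoods of the compact subvariety $Z'\cap\{\eta=0\}$. So the inclusion of this subvariety in $Z'$ is a homotopy equivalence.

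\begin{lemma}\label{flow}
Let $Z$ be a manifold with an $\R_{>0}$-action and a continuous function $\eta\geq0$, smooth where positive, with $\eta(sz)=s\eta(z)$. Let $\cF\to Z$ be an $\R_{>0}$-equivariant principal bundle for a Lie group $\Gamma$, let $V$ be a representation of $\Gamma$, and let $S\subset\R^m$ be an open box. Let
$$(f,\rho):\cF\to S\times V$$
be a submersion, with $f$ invariant and $\rho$ equivariant under $\Gamma$, and $\rho(sz)=s\rho(z)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $S=\R^m$, $f(sz)=sf(z)$, and $\eta$ is proper;
\item[(b)] $f(sz)=f(z)$, and $(f,\eta):Z\to S\times[0,\infty)$ is proper.
\end{enumerate}
Then for any fibre $\cF_0$ of $f$ there is a $\Gamma$-equivariant diffeomorphism $\cF\cong\cF_0\times S$ compatible with $f$ and $\rho$.
\end{lemma}

\begin{proof}
Let $u$ be a coordinate vector of $\R^m$. The $\Gamma$-invariant vector fields $v$ with $df(v)=u$ and $d\rho(v)=0$ are the sections of an affine bundle over $Z$. Choose a section along $\{\eta=1\}$. Extend it to $\{\eta>0\}$ by requiring $s_*v=sv$ in case (a) and $s_*v=v$ in case (b); this preserves both equations. Using a partition of unity, patch it with an arbitrary section over $\{\eta<1\}$.

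On $\{\eta\geq1\}$ the function $v\eta$ is homogeneous of degree $0$ in case (a) and $1$ in case (b). Thus $|v\eta|\leq c\eta$ there, locally over $S$. So a trajectory in $Z$ remains in a compact set as long as its image remains in a compact subset of $S$. The flow lifts to the principal bundle $\cF$ and preserves $\rho$. Composing the flows for the $m$ coordinate vectors gives the trivialization.
\end{proof}

\section{Moduli of $\lambda$-connections}\label{s:lambda}

\subsection{Definitions}\label{s:def}

Genericity of the weights means that no proper subtype $(\nu,e')$ of $(\muhat,e)$ has the same parabolic slope. On the hyperplane $\sum\mu^i_j\xi^i_j=-e$, the sum $\sum\nu^i_j\xi^i_j$ is constant only if $\nu=c\muhat$. Its value is then $-ce$, which is not an integer, since otherwise $(c\muhat,ce)$ would be such a subtype. So the admissible $\xi$ form the complement of a locally finite family of rational hyperplanes. In particular they exist, and may be chosen rational.

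Choose $r$ further points $x_1,\dots,x_r$, and put $D:=\sum p_i+\sum x_a$. Let $\cH$ be the moduli space of stable parabolic $\lambda$-connections
$$\nabla:E\to E\otimes K_C(D),\qquad\lambda\in\C,$$
with the given degree, flags and weights. We only require that $\Res_{p_i}\nabla$ preserve the flag at $p_i$. This is a quasi-projective variety (\cite[Theorem 5.1]{iis}, \cite{alf}). The group $\C^\times$ acts by scaling $(\lambda,\nabla)$.

Put
$$L':=\prod_{i,j}\GL_{\mu^i_j},\qquad L'':=G^r,\qquad\Gamma:=(L'\times L'')/\C^\times.$$
Let $\fl=\fl'\times\fl''$ be the Lie algebra of $L'\times L''$. A subscript $0$ will denote the subspace where the total trace is zero. Let $\cF\to\cH$ be the principal $\Gamma$-bundle of bases of the graded pieces of the flags and of the fibres $E_{x_a}$. By the residue theorem $\sum\tr\Res\nabla=-\lambda e$, so there is a $\Gamma$-equivariant map
$$\rho:\cF\to\fl_0,\qquad\rho:=\big(\mathrm{gr}_j\Res_{p_i}\nabla-\lambda\xi^i_j,\ \Res_{x_a}\nabla\big).$$

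\begin{proposition}\label{smooth}
The variety $\cH$ is semiprojective, and $(\lambda,\rho):\cF\to\C\times\fl_0$ is smooth.
\end{proposition}

\begin{proof}
Let $\End^+E$ be the sheaf of endomorphisms that strictly lower the flags and vanish at the $x_a$. The obstruction to following a given deformation of $(\lambda,\rho)$ lies in the second hypercohomology group of
$$\End^+E\xrightarrow{\ [\nabla,\cdot]\ }\End^+E\otimes K_C(D).$$
By Serre duality this group is dual to the endomorphisms of the parabolic $\lambda$-connection, which are scalars. So the trace identifies it with $H^1(K_C)$. The trace of the obstruction is the obstruction for $\det E$, namely $\lambda e+\sum\tr\Res\nabla$, and this vanishes because $\rho$ takes values in $\fl_0$. This proves smoothness.

Fixed points have $\lambda=0$ and a nilpotent Higgs field, so the fixed locus is proper by the properness of the Hitchin map \cite{yok}. The existence of limits is Langton's argument, as in \cite[\S\S3, 4, 6]{sim10}. The family $(s\lambda,E,s\nabla)$ extends over $s=0$, and finitely many modifications along maximal destabilizing subobjects make the special fibre semistable, hence stable. The modifications do not change the family over $s\neq0$, and no condition on the residues is involved.
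\end{proof}

\subsection{A trivialization preserving residues}

For a $\Gamma$-variety $Z$ with an equivariant map to $\fl_0$, put
$$\cH(Z):=(\cF\times_{\fl_0}Z)/\Gamma,$$
and let $\cH_\lambda(Z)$ be its fibre over $\lambda$. If $Z$ is smooth then so is $\cH_\lambda(Z)$, of dimension $\dim Z$ plus a constant. Lemma~\ref{flow}(a) gives an equivariant diffeomorphism $\cF\cong\cF_0\times\C$ preserving $\rho$. We obtain the following.

\begin{proposition}\label{triv}
There are homeomorphisms $\Phi:\cH_0(Z)\to\cH_1(Z)$, natural in $Z$, which preserve the conjugacy class of $\rho$. They are induced by trivializations of $\cH(Z)\to\C$, and they are orientation preserving diffeomorphisms when $Z$ is smooth.
\end{proposition}

Let $\cN'\subset\fl'$ and $\cN''\subset\fl''$ be the nilpotent cones. Then
$$M:=\cH_0(0\times\fl_0'')=M_\Dol^\muhat\big(K_C(x_1+\dots+x_r)\big)\ \supset\ M_\nil:=\cH_0(0\times\cN'').$$
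Let $c_j$ be the $j$th coefficient of the characteristic polynomial, and put $b:=2\cdot n!$. The function
$$\sigma(R_1,\dots,R_r):=\sum_{a,j}|c_j(R_a)|^{b/j}$$
on $\fl''$ is smooth, invariant and homogeneous of degree $b$. It vanishes exactly on $\cN''$. We also regard it as a function of the residues at the $x_a$. Let $X^\varepsilon\subset X^{\muhat,r}_\free$ be the open set where $U_a=\exp(-2\pi\sqrt{-1}R_a)$ with $\sigma(R)<\varepsilon$.

\begin{proposition}\label{diffeo}
For small $\varepsilon$ there is a diffeomorphism $M\to X^\varepsilon$ taking $M_\nil$ onto $X^{\muhat,r}$. The inclusion $X^{\muhat,r}\subset X^\varepsilon$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
For small $\varepsilon$ the eigenvalues of any point of $X^\varepsilon$ are generic. So all these local systems are irreducible and $X^\varepsilon$ is smooth.

Consider the open set $\{\sigma<\varepsilon\}$ in $\cH_1(0\times\fl''_0)$. No two eigenvalues of a residue there differ by a non-zero integer, so each local monodromy is conjugate to $\exp(-2\pi\sqrt{-1}\Res\nabla)$. At $p_i$ the residue is semisimple and determines the flag. Conversely, a point of $X^\varepsilon$ has a unique logarithmic extension with these exponents \cite{del}. This extension has degree $e$, and is stable because it is irreducible. Hence taking monodromy is a holomorphic bijection from this open set onto $X^\varepsilon$, and so is biholomorphic. It takes $\cH_1(0\times\cN'')$ onto $X^{\muhat,r}$.

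By Proposition~\ref{triv}, $X^\varepsilon$ is thus diffeomorphic to $\{\sigma<\varepsilon\}\subset M$. The map
$$z\mapsto(1+\sigma(z)/\varepsilon)^{-1/b}\cdot z$$
is a diffeomorphism from $M$ onto this set, and is the identity on $M_\nil$. Finally, $M$ and $M_\nil$ meet the core of $\cH$ in the same set. So $M_\nil\subset M$ is a homotopy equivalence by Section~\ref{s:contract}.
\end{proof}

\subsection{Full flags}

A tilde will denote the Springer resolution of a nilpotent cone, or the Grothendieck--Springer resolution of a Lie algebra. The variety
$$Y:=\cH_0(\tilde\cN'\times\tilde\cN'')$$
parametrizes Higgs bundles with full flags at all $k+r$ points, strictly lowered by the residues, which are stable for a small generic perturbation of our weights. Its dimension is $d+2c$, where $c:=\sum\binom{\mu^i_j}2$.

The \emph{tautological classes} are the K\"unneth components of $\mathrm{ch}_m$ of the universal bundle, which have Chern degree $m$, and the first Chern classes of the graded lines of the flags, which have Chern degree $1$. They are normalized by a rational twist, so that the universal bundle has $c_1=0$ at a point of $C$. Let $\mathsf C_i$ be the span of their products of total Chern degree at most $i$. On a character variety the same definition applies to a logarithmic extension of the universal local system. Changing the extension alters each class by terms of lower Chern degree, and so does not change $\mathsf C_i$.

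We use the following form of the $P=W$ theorem. It is proved in \cite[\S8, Corollary 8.18]{hmms}; the generation statement is due to Markman and \cite{ll}, and the statement on weights to \cite{she,mel}.

\begin{theorem}\label{hmms}
The cohomology rings of $Y$, and of a generic character variety with regular semisimple classes, are generated by the tautological classes. On the first, $\sP_{i-\dim Y/2}=\mathsf C_i$. On the second, $W_{2i}=W_{2i+1}=\mathsf C_i$.
\end{theorem}

Let $T^\circ$ be the variety of generic tuples of ordered eigenvalues at the $k+r$ punctures. For $a\in T^\circ$, let $Y_B(a)$ be the variety of local systems with an invariant full flag at each puncture, on whose graded lines the monodromy has the eigenvalues $a$. These varieties form a smooth family over $T^\circ$.

Let $\ft_0\subset\fl_0$ be the diagonal matrices, and consider the map $\cH(\tilde\fl_0)\to\C\times\ft_0$ given by $\lambda$ and the ordered eigenvalues of $\rho$. As in Proposition~\ref{diffeo}, for small $\tau$ the fibre over $(1,\tau)$ is biholomorphic to $Y_B(a(\tau))$, compatibly with varying $\tau$. Here $a(\tau):=\exp(-2\pi\sqrt{-1}(\xi+\tau))$, with $\xi=0$ at the $x_a$. In particular
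$$\cH_1(\tilde\cN'\times\tilde\cN'')\cong Y_B:=Y_B(a(0)).$$

\begin{proposition}\label{full}
Under $\Phi$ we have $\sP_iH^*(Y)=W_{2i+\dim Y}H^*(Y_B)=W_{2i+\dim Y+1}H^*(Y_B)$.
\end{proposition}

\begin{proof}
The variety $\cH(\tilde\fl_0)$ is semiprojective and is smooth over $\C\times\ft_0$. By Lemma~\ref{flow}(a) it is a trivial $C^\infty$ bundle. Hence the groups $H^j_c(Y_B(a))$ form a local system near $a(0)$. This local system underlies a mixed Hodge module, so it is a variation of mixed Hodge structure \cite{sai}. By Poincar\'e duality the weight filtration on $H^*(Y_B(a))$ is locally constant near $a(0)$.

The normalized tautological classes are defined on the whole of $\cH(\tilde\fl_0)$, so the filtration $\mathsf C$ is locally constant too, and is preserved by $\Phi$. For general small $\tau$, the variety $Y_B(a(\tau))$ is a generic character variety with regular semisimple classes. Now apply Theorem~\ref{hmms} to it and to $Y$.
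\end{proof}

\section{Counting on wild character varieties}\label{s:count}

\subsection{A character sum}

We recall what we need from \cite{boa,by}. At a puncture $y$, an irregular type for $\GL_N$ has Stokes circles $I$, with ramification indices $r_I$ and multiplicities $n_I$, where $\sum r_In_I=N$. It is \emph{untwisted} if all $r_I=1$. It determines a subgroup $H_y=\prod_I\GL_{n_I}^{r_I}$ of $\GL_N$, a coset of $H_y$ containing the formal monodromy, and unipotent Stokes groups $\mathrm{Sto}_1,\dots,\mathrm{Sto}_s$.

We fix a semisimple $H_y$-conjugacy class $\cC_y$ in this coset. Its stabilizer is isomorphic to $\prod_j\GL_{\nu_j}$ for a partition $\nu=\nu^y$ of $\sum n_I$. Thus $|\nu^y|\leq N$, with equality exactly when the type is untwisted. We call $y$ \emph{trivial} if $\nu^y=(N)$. Put
$$\cA_y:=\GL_N\times\cC_y\times\prod\mathrm{Sto}_i,\qquad\mathsf m_y(Q,h,S):=Q^{-1}hS_s\cdots S_1Q.$$
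The wild character variety is
$$\cM:=\Big\{\prod_{i=1}^g(A_i,B_i)\prod_y\mathsf m_y=I_N\Big\}/\!/\Big(\GL_N\times\prod_yH_y\Big).$$
Tame punctures are those with $H_y=\GL_N$ and no Stokes groups.

By a \emph{smooth generic} wild character variety we mean a non-empty $\cM$, smooth of pure dimension, such that the group acts freely modulo scalars. If all the types are untwisted we also require the eigenvalues of the $\cC_y$ to be generic. For untwisted types this last condition implies smoothness and freeness in every genus \cite[\S9]{boa}.

Spread out these data, and take points over $\F_q$. Frobenius' formula for products of commutators, together with Lang's theorem, gives
\begin{equation}\label{sum}
|\cM(\F_q)|=(q-1)\,|\GL_N(\F_q)|^{2g-2}\,B\sum_\chi\chi(1)^{2-2g}\prod_yf_y(\chi).
\end{equation}
Here $\chi$ runs over the irreducible characters of $\GL_N(\F_q)$, and $f_y(\chi)$ is the average of $\chi(\mathsf m_y)/\chi(1)$ over $\cA_y(\F_q)$. Also $B=B(\cM):=\prod_yb_y$, where
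$$b_y:=\frac{|\cA_y(\F_q)|}{|H_y(\F_q)|}=q^{\sum\dim\mathrm{Sto}_i}\,\frac{|\GL_N(\F_q)|}{\prod_j|\GL_{\nu_j}(\F_q)|}.$$

Formula \eqref{sum} also holds for $X:=X^{\muhat,r}$. The $p_i$ are tame punctures with $\nu=\mu^i$. At each $x_a$ we average over $\Uni(\F_q)$, and $b_{x_a}=q^{n(n-1)}$ by Steinberg's count of unipotent elements. For these punctures we put $\nu=(n)$.

\subsection{Leading terms}

\begin{proposition}\label{leading}
Let $n\geq2$, $g\geq4$ and $2g-2>\sum_i(\ell(\mu^i)-1)$. Suppose that $\cM$ is smooth generic, of dimension $\delta\geq d$, and that $E(\cM)=q^{\delta-d}E(X)$. Then $N=n$, all the irregular types of $\cM$ are untwisted, and $B(\cM)=q^{\delta-d}B(X)$. The number of non-trivial punctures of $\cM$ is the number of $\mu^i\neq(n)$.
\end{proposition}

\begin{proof}
If $N=1$ then $\delta=2g<d$, so $N\geq2$. The determinant of $\mathsf m_y$ is constant, and the product of these constants is $1$. So each of the $q-1$ linear characters contributes $1$ to the sum in \eqref{sum}. There are at most $q^N$ other characters. By Green's degree formula \cite[IV.6]{mac}, their degrees are at least a constant times $q^{N-1}$. As $|f_y|\leq1$, they contribute $(q-1)\,O(q^{-(N-1)(2g-3)})$.

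Put $x=1/q$. Lemma~\ref{katz} gives
$$q^{-\delta}E(\cM)=(1-x)^2\prod_{i\geq1}(1-x^i)^{\epsilon_i}+O\big(x^{(N-1)(2g-3)}\big),$$
where $\epsilon_i=0$ for $i>N$, and
$$\epsilon_i=2g-2+\sum_y\big(1-\#\{j:\nu^y_j\geq i\}\big)\qquad(1\leq i\leq N).$$
The same holds for $X$, with $n$ in place of $N$.

Let $m=\min(N,n)$. Since $g\geq4$ we have $(m-1)(2g-3)>m+1$. So the exponents of $\cM$ and $X$ agree for $i\leq m+1$. By hypothesis $\epsilon_1>0$, and each sequence is non-decreasing up to the rank and zero afterwards. Hence $N=n$, and all the exponents agree. This gives the statement on $B$.

The number of non-trivial punctures of $\cM$ is $\epsilon_n-(2g-2)$, and for $X$ this is the number of $\mu^i\neq(n)$. Finally
$$\sum_{i\leq n}\epsilon_i=n(2g-2)+\sum_y(n-|\nu^y|).$$
The last sum is zero for $X$, so it is zero for $\cM$, and all the types are untwisted.
\end{proof}

\subsection{Three families of characters}

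For the rest of this section $N=n\geq2$, the types are untwisted, and the eigenvalues are generic. We write $G$ for $\GL_n(\F_q)$.

The degree of an irreducible character of $G$ is given by a monic polynomial $\Delta(q)$ which depends only on its type. Let $c_\Delta$ be the sum of $\prod_yf_y(\chi)$ over the $\chi$ with degree polynomial $\Delta$. It does not depend on $g$. We shall compute it for
$$\Delta_0=q^{\binom n2},\qquad\Delta_1=[n]_q!,\qquad\Delta_2=[n]_q!/(1+q).$$
Green's formula shows that $\Delta$ determines the multiset of hook lengths, each multiplied by the degree of its Frobenius orbit. It follows that $\Delta_0$ belongs only to the twists of the Steinberg character, and that every other $|G|/\Delta$ is divisible by $q$. It also follows that $\Delta_1$ and $\Delta_2$ belong only to the characters $\chi_\theta$ below, for $\mathbf a=(1^n)$ and $\mathbf a=(2,1^{n-2})$ respectively.

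Given a composition $\mathbf a=(a_1,\dots,a_\ell)$ of $n$ and distinct characters $\theta_1,\dots,\theta_\ell$ of $\F_q^\times$, let $\chi_\theta$ be the irreducible character parabolically induced from $\bigotimes\theta_c\circ\det$ on $\prod\GL_{a_c}$. A \emph{colouring} is a map $\kappa:\{1,\dots,n\}\to\{1,\dots,\ell\}$ with fibres of sizes $a_c$.

At a puncture $y$, let $h=\mathrm{diag}(h_1,\dots,h_n)\in\cC_y$. Let $s_{uv}\geq0$ be the pole order of the difference of the $u$th and $v$th entries of the irregular type. Say that $u$ and $v$ lie in the same \emph{block} if $s_{uv}=0$ and $h_u=h_v$. The blocks have sizes $\nu_j$. Put
$$S_y:=\sum_{u<v}s_{uv},\qquad m_y:=\sum_j\binom{\nu_j}2.$$
Let $\inv\kappa$ count the pairs $u<v$ in the same block with $\kappa(u)>\kappa(v)$, and let $s(\kappa)$ be the sum of $s_{uv}$ over the pairs $u<v$ of different colours.

\begin{lemma}\label{local}
We have $f_y(\mathrm{St})=q^{m_y-2S_y-\binom n2}$, and
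$$\chi_\theta(1)f_y(\chi_\theta)=\sum_\kappa q^{\inv\kappa-s(\kappa)}\prod_u\theta_{\kappa(u)}(h_u).$$
At a unipotent puncture, $f(\chi_\theta)=q^{-\sum_{c<c'}a_ca_{c'}}$.
\end{lemma}

\begin{proof}
Let $K_i$ be the Levi subgroup whose factors are the classes of the equivalence relation $s_{uv}<i$. Then $H_y=K_1\subset K_2\subset\dots\subset K_{w+1}=G$ for some $w$. By \cite[\S7]{boa}, the space of Stokes data is a chain of fission spaces for these subgroups. That is, the product of the Stokes matrices can be rewritten as $S^{(1)}\cdots S^{(w)}$, where $S^{(i)}$ is a product of $2i$ independent factors. These lie alternately in the unipotent radicals $U_i^\pm$ of two opposite parabolic subgroups of $K_{i+1}$ with Levi factor $K_i$. Write $e_U$ for the averaging idempotent of a subgroup $U$. Then
\begin{equation}\label{trace}
\chi(1)f_y(\chi)=\tr\big(h\,\Pi_1\cdots\Pi_w\mid\chi\big),\qquad\Pi_i:=(e_{U_i^-}e_{U_i^+})^i.
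\end{equation}

Let $V^\pm$ be opposite maximal unipotent subgroups of a Levi subgroup $K$, and put $z_K:=e_{V^+}e_{V^-}e_{V^+}$. Up to a power of $q$ and a central element of $K$, this is the square of the longest element of the Yokonuma--Hecke algebra of $K$. It is therefore central in that algebra \cite[\S3.4]{hmw}, and acts on the $V^+$-invariants of an irreducible representation $\pi$ by a scalar $z(\pi)$.

Suppose $\pi$ is induced from a linear character of a parabolic subgroup $P\supset V^+$ which is trivial on unipotent elements. Apply $z_K$ to the function supported on $P$, and evaluate at $1$. This gives
$$z(\pi)=|V^-\cap P|/|V^-|=q^{-\dim K/P}.$$
On the Steinberg representation the generators of the Iwahori--Hecke algebra act by $-1$, so $z(\mathrm{St}_K)=q^{-2\dim V^+}$.

The idempotents $e_{U_i^\pm}$ commute with $K_i$. For compatible choices of $V^\pm$ this gives
$$z_{K_{i+1}}=(e_{U_i^+}e_{U_i^-}e_{U_i^+})\,z_{K_i}.$$
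Let $\pi'$ be a representation of $K_{i+1}$ of one of the two kinds above, arising from $\chi_\theta$ or $\mathrm{St}$. Its $U_i^+$-invariants are multiplicity free as a $K_i$-module, with constituents $\pi$ of the same kind. Indeed, in the first case Mackey's formula gives one constituent for each distribution of the colours among the factors of $K_i$, and in the second case the only constituent is $\mathrm{St}_{K_i}$. Hence $e_{U_i^+}e_{U_i^-}e_{U_i^+}$ acts on $\pi$ by the scalar $z(\pi')/z(\pi)$. For $\alpha\in\C[K_i]$ we get
$$\tr(\alpha\,\Pi_i\mid\pi')=\sum_\pi\big(z(\pi')/z(\pi)\big)^i\,\tr(\alpha\mid\pi).$$
In the first case, $z(\pi')/z(\pi)$ is $q^{-1}$ to the number of pairs of different colours with $s_{uv}=i$.

Apply this to \eqref{trace} for $i=w,\dots,1$. We are left with characters of $H_y$ evaluated at $h$. For the Steinberg character the value is $q^{m_y}$. For an induced character it is a sum over $h$-stable flags. The flags with given dimensions in each block are counted by a product of $q$-multinomial coefficients, that is, by $\sum q^{\inv\kappa}$. This proves the first two formulas.

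Finally, the sum of $\chi_\theta$ over $\Uni(\F_q)$ is $\chi_\theta(1)$ times the number of unipotent elements of the inducing parabolic subgroup. Steinberg's count then gives the last formula.
\end{proof}

Define the polynomial
$$R_y(q):=\frac1{n(n-1)}\Big(2m_y+(1+q){\sum}'q^{s_{uv}}\Big),$$
where $\sum'$ runs over the pairs $u<v$ in different blocks. For a trivial puncture $R_y=1$.

\begin{proposition}\label{coeff}
The quantities $c_{\Delta_0}(\cM)$, $c_{\Delta_1}$ and $c_{\Delta_2}$ are non-zero rational functions of $q$, the last two both for $\cM$ and for $X$. The function $B(\cM)\,c_{\Delta_0}(\cM)$ has neither a zero nor a pole at $q=0$. For a constant $\gamma_n\neq0$,
$$\frac{c_{\Delta_2}(\cM)}{c_{\Delta_1}(\cM)}=\gamma_n\prod_yR_y(q),\qquad\frac{c_{\Delta_2}(X)}{c_{\Delta_1}(X)}=\gamma_n\,q^r\prod_iR_{p_i}(q).$$
\end{proposition}

\begin{proof}
All $q-1$ twists of the Steinberg character contribute equally. The order of $b_y$ at $q=0$ is $2S_y+\binom n2-m_y$, which cancels that of $f_y(\mathrm{St})$.

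For the other two sums, fix a colouring at each puncture, and let $t_c$ be the product of all the eigenvalues of colour $c$. Then $\prod t_c=1$, and by genericity no proper non-empty subproduct is $1$. Inclusion--exclusion over set partitions shows that the sum of $\prod\theta_c(t_c)$ over distinct $\theta_c$ is
$$(-1)^{\ell-1}(\ell-1)!\,(q-1),$$
whatever the colourings. So $c_\Delta$ is a non-zero constant depending only on $\mathbf a$, times $q-1$, times a product of local factors. The factor at $y$ is $\Delta^{-1}\sum_\kappa q^{\inv\kappa-s(\kappa)}$.

For $\mathbf a=(1^n)$ the sum over $\kappa$ equals
$$q^{-S_y}\,n!\prod_j[\nu_j]_q!/\nu_j!.$$
For $\mathbf a=(2,1^{n-2})$, sort the colourings by the blocks containing the two elements of the first colour. The sum is then the previous one multiplied by
$$\frac1{n(n-1)}\Big(\frac{2m_y}{1+q}+{\sum}'q^{s_{uv}}\Big).$$
Since $\Delta_1/\Delta_2=1+q$, the ratio of the two local factors is $R_y$. At a unipotent puncture the ratio is $q$.
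\end{proof}

\subsection{Separating the characters}

Let $\cM_h$ be the variety with the same local data as $\cM$ on a curve of genus $h$, and let $J$ be the number of degree polynomials of $\GL_n$. By \eqref{sum},
$$|\cM_h(\F_q)|=(q-1)\sum_\Delta(|G|/\Delta)^{2h-2}\,Bc_\Delta.$$
Inverting a Vandermonde matrix gives $Bc_\Delta=\sum_{h=1}^Jv_{\Delta,h}\,|\cM_h(\F_q)|$, where $v_{\Delta,h}\in\Q(q)$ depends only on $n$. Define
$$\bar c_\Delta:=B^{-1}\sum_{h=1}^Jv_{\Delta,h}\,E(\cM_h)\in\Q(q^{1/2}).$$
By Lemma~\ref{katz}, $\bar c_\Delta=c_\Delta$ whenever $c_\Delta$ is a rational function of $q$, and
\begin{equation}\label{expand}
E(\cM_g)=(q-1)\sum_\Delta(|G|/\Delta)^{2g-2}\,B\bar c_\Delta .
\end{equation}
The same applies to $X$.

\begin{lemma}\label{const}
If $g$ is larger than a bound depending only on $n$, then $E(\cM;0)\neq0$.
\end{lemma}

\begin{proof}
The order of $B\bar c_\Delta$ at $q=0$ is bounded below in terms of $n$, because each $E(\cM_h)$ is a polynomial in $q^{1/2}$. For $\Delta\neq\Delta_0$ the polynomial $|G|/\Delta$ is divisible by $q$. So for large $g$ these terms of \eqref{expand} vanish at $0$. The remaining term does not, by Proposition~\ref{coeff}.
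\end{proof}

In the next lemma, which is a standard Wronskian argument, the degree of a rational function is its degree as a map to $\mathbb P^1$.

\begin{lemma}\label{wronski}
Let $F_1,\dots,F_J$ be pairwise non-proportional non-zero rational functions of one variable, and let $b\geq0$. If $m$ is large enough, then any relation $\sum c_iF_i^m=0$ with rational functions $c_i$ of degree at most $b$ is trivial.
\end{lemma}

\begin{proof}
Otherwise, renumber so that $f_i=c_iF_i^m$, for $1\leq i\leq s$, is a minimal linearly dependent family of non-zero terms, with relation $\sum a_if_i=0$. Any $s-1$ of these functions have non-zero Wronskian. So the vector $(a_if_i)$ spans the kernel of the matrix $(f_i^{(j)}/f_i)$, where $0\leq j\leq s-2$. Since $f_i'/f_i=c_i'/c_i+mF_i'/F_i$, the entries have degree bounded independently of $m$. By Cramer's rule the degree of $f_1/f_2$ is bounded too. But this degree is at least $m-2b$.
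\end{proof}

\section{Proofs of the main theorems}\label{s:main}

\subsection{The unipotent character variety}

\begin{proof}[Proof of Theorem~\ref{main1}]
We first show that the choice of $\cL$ does not matter. The spaces $M_\Dol^\muhat(\cL)$ form a family over $\Pic^{2g-2+r}(C)$, which is projective over the vector bundle of Hitchin bases \cite{yok}. The obstruction space of $(E,\phi)$ is dual to the space of morphisms of parabolic Higgs bundles $E\to E\otimes K_C\otimes\cL^{-1}$. This is zero by stability, since $r>0$. So the family is smooth.

Take for $\eta$ a weighted norm of the characteristic polynomial. By Lemma~\ref{flow}(b) the family is locally $C^\infty$ trivial, and by Lemma~\ref{restrict} the perverse filtration is locally constant. We may therefore assume that $M_\Dol^\muhat(\cL)=M$. The topological assertions are now Proposition~\ref{diffeo}.

To compare the filtrations, put
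$$Y^+:=\cH_0(\tilde\cN'\times\tilde\fl_0'').$$
This is a smooth variety of dimension $\dim M+2c$. Let $\cB'\subset\tilde\cN'$ be the zero section, and consider
$$M\xleftarrow{\ \pi\ }\cH_0(\cB'\times\tilde\fl''_0)\xrightarrow{\ \iota\ }Y^+.$$
The map $\pi$ is projective, and $\iota$ is a closed embedding of codimension $c$. Both commute with the Hitchin maps $h$. The maps $\gamma^+:=\iota_*\pi^*$ and $\pi_*\iota^*$ are induced by morphisms of complexes
$$Rh_*\Q_M[\dim M]\rightleftarrows Rh_*\Q_{Y^+}[\dim Y^+],$$
so both preserve the centred perverse filtrations.

The composite $\pi_*\iota^*\iota_*\pi^*$ is multiplication by the element of $H^0(M)$ obtained by pushing forward the Euler class of the normal bundle of $\iota$. A general fibre of $\pi$ consists of $n!^r$ copies of $\cB'$, and on each of them the normal bundle is $T^*\cB'$. So the composite is the non-zero scalar $(-1)^c\,n!^r\prod\mu^i_j!$. Thus $\gamma^+$ is injective, and
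\begin{equation}\label{strictP}
\alpha\in\sP_iH^*(M)\iff\gamma^+\alpha\in\sP_iH^*(Y^+).
\end{equation}

Replacing $\fl''_0$ by $\cN''$, we define $\gamma=\iota_*\pi^*$ in the same way at $\lambda=0$ and at $\lambda=1$. This gives a diagram
$$\begin{CD}
H^j(M)@>\sim>>H^j(M_\nil)@<\Phi^*<<H^j(X)\\
@V\gamma^+VV@V\gamma VV@V\gamma VV\\
H^{j+2c}(Y^+)@>\sim>>H^{j+2c}(Y)@<\Phi^*<<H^{j+2c}(Y_B).
\end{CD}$$
The two restriction maps are isomorphisms by Section~\ref{s:contract}. The left square commutes because $Y$ is transverse to $\iota$. The right square commutes by Proposition~\ref{triv}. In particular all the vertical maps are injective.

The ordered eigenvalues of the residues at the $x_a$ define a smooth map $Y^+\to\ft_0''$, whose zero fibre is $Y$. They are roots of polynomials determined by the Hitchin map. Adjoining them to the Hitchin map therefore does not change the perverse filtration. By Lemma~\ref{restrict}, the restriction $H^*(Y^+)\to H^*(Y)$ identifies the centred filtrations.

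At $\lambda=1$, the space $\cH_1(\cB'\times\tilde\cN'')$ corresponds to the smooth closed subvariety of $Y_B$ on which the monodromies at the $p_i$ are semisimple. Its map to $X$ forgets the flags, and so is algebraic. Hence the right vertical map is an injective morphism of mixed Hodge structures
$$H^j(X)(-c)\to H^{j+2c}(Y_B),$$
and it is strict for the weight filtrations.

Recall that $\dim Y=d+2c$. Combining \eqref{strictP}, Proposition~\ref{full} and strictness, we find that
$$\alpha\in\sP_iH^*(M)\iff\gamma\alpha\in W_{2i+d+2c}H^*(Y_B)\iff\alpha\in W_{2i+d}H^*(X).$$
The same holds with both weights increased by $1$. As $P_i=\sP_{i-d/2}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The weight filtration is multiplicative. The variety $X^{\muhat,r}$ does not involve $\cL$, the weights or the complex structure of $C$. This gives the first assertions of (a).

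For the degree we use Galois conjugation, as in \cite{hv}. Let $m$ be the greatest common divisor of the $\mu^i_j$. If generic weights exist for the degrees $e$ and $e'$, then both are prime to $m$. Choose $\xi$ rational, so that the eigenvalues $a^i_j$ are roots of unity with
$$\prod(a^i_j)^{\mu^i_j/m}=\exp(2\pi\sqrt{-1}\,e/m).$$
Apply an automorphism of $\C$ taking this root of unity to $\exp(2\pi\sqrt{-1}\,e'/m)$. The conjugate eigenvalues are generic, and have exponents $\xi'$ with $\sum\mu^i_j\xi'^i_j=-e'$. Conjugate varieties have isomorphic $\ell$-adic cohomology rings, compatibly with the weight filtrations. This proves (a).

The variety $X^{\muhat,r}$ is rationally smooth, and $\HH_{\muhat,r}$ is the function that Letellier attaches to it. By \cite[Theorem 1.6, Corollary 1.7]{let},
\begin{equation}\label{palin}
E(X;q)=q^{d/2}\,\HH_{\muhat,r}(q^{-1/2},q^{1/2})=q^dE(X;1/q)=WH(X;q,-1).
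\end{equation}
Now (b) follows from Theorem~\ref{main1} and Poincar\'e duality.
\end{proof}

\subsection{Smooth wild character varieties}

\begin{proof}[Proof of Theorem~\ref{main2}]
Suppose that (ii) holds. Replace the puncture of type $(1^n)$ by an irregular one of Poincar\'e rank $r$ with regular semisimple leading term. The resulting variety satisfies (i), by \cite[Theorem 1.2.1]{hmw} and Corollary~\ref{cor}(b).

Conversely, suppose that $\cM$ satisfies (i), and let $\delta$ be its dimension. By Theorem~\ref{main1}, Poincar\'e duality and \eqref{palin},
$$E(\cM)=q^{\delta-d}E(X).$$
The polynomial $E(X)$ is monic and palindromic of degree $d$, so $E(X;0)=1$ and $\delta\geq d$. Take $g$ large enough for Proposition~\ref{leading} to apply.

If every $\mu^i$ is $(n)$, this only requires $g\geq4$. The proposition then shows that $\cM$ has rank $n$ and no non-trivial puncture. So $\delta=(2g-2)n^2+2<d$, a contradiction.

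In general $\cM$ has rank $n$ and untwisted types. For large $g$, Lemma~\ref{const} gives $\delta=d$, and hence $B(\cM)=B(X)$. The dimensions of $\cM_1,\dots,\cM_J$ are then bounded in terms of $n$, $\muhat$ and $r$. So are the degrees of the rational functions $\bar c_\Delta(\cM)$ and $\bar c_\Delta(X)$.

Subtract the expansions \eqref{expand} for $\cM$ and $X$. The polynomials $|G|/\Delta$ are pairwise non-proportional, so Lemma~\ref{wronski} shows that $\bar c_\Delta(\cM)=\bar c_\Delta(X)$ for all $\Delta$, once $g$ is large. Proposition~\ref{coeff} now gives an identity of polynomials
$$\prod_yR_y(q)=q^r\prod_iR_{p_i}(q).$$

Put $q=0$. Since $r\geq1$, some $R_y(0)$ is zero, and so $m_y=0$ for this puncture of $\cM$. Next put $q=-1$. At any puncture, the value of $R$ at $-1$ is $2m/(n(n-1))$. So the left side vanishes, and therefore $m_{p_i}=0$ for some $i$. This says that $\mu^i=(1^n)$.
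\end{proof}

\section{Examples when $n=2$}\label{s:ex}

\setcounter{subsection}{1}\setcounter{equation}{0}

Take $n=2$, $\muhat=((2))$ and $e$ odd. This is the case of \cite[Remark 2.5.3]{hv}. The character variety is
$$X=\big\{(A_1,B_1)\cdots(A_g,B_g)\,U_1\cdots U_r=-I_2\big\}/\!/\GL_2,\qquad U_a\text{ unipotent}.$$
The average of $\chi/\chi(1)$ over the unipotent elements of $\GL_2(\F_q)$ is $1$, $q^{-2}$, $q^{-1}$ or $-q^{-1}$, according as $\chi$ is linear, a twist of Steinberg, principal series or cuspidal. Formula \eqref{sum} and Theorem~\ref{main1} give
\begin{multline*}
\frac{PH(M_\Dol^{\muhat,r};q,-1)}{(q-1)^{2g}}=(1+q^{2g-2+2r})(q^2-1)^{2g-2}\\
-\tfrac12\,q^{2g-2+r}\big((q-1)^{2g-2}+(-1)^r(q+1)^{2g-2}\big).
\end{multline*}
By Theorem~\ref{main2}, for $g\geq4$ and $r\geq1$ no smooth generic wild character variety of genus $g$ gives this polynomial.

Now let $g=0$. For $r=3$ the formula gives $1$, and $X$ is a point.

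For $r=4$ we have $\cL=\mathcal O(2)$. The moduli space has dimension $9$ and retracts onto its nilpotent cone, which is a projective line. In Fricke's coordinates $X$ is the Cayley cubic
$$xyz+x^2+y^2+z^2=4,$$
the quotient of $(\C^\times)^2$ by inversion. Its second cohomology is one-dimensional of weight $4$, so
$$PH(M_\Dol^{\muhat,4};q,t)=WH(X;q,t)=1+q^2t^2.$$
The Painlev\'e I cubic $x_1x_2x_3+x_1+x_2+1=0$ of \cite{vdps} is a smooth twisted wild character variety with $q^2+1$ points over $\F_q$. Thus some lower bound on the genus is necessary in Theorem~\ref{main2}.

\end{document}
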